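# Surfaces containing two helices through each point

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytic surface in Euclidean 3-space with five helices through each point is part of a circular cylinder or a helicoid. If the number is three or four, then the surface is a pointwise sum of two helices with parallel axes. Seven curves of constant curvature and torsion through each point occur only on planes, spheres, circular cylinders and helicoids. We deduce these statements from a complete list of the surfaces that contain two such curves through each point, which extends the theorem of Skopenkov and Krasauskas from circles to curves with torsion. The additional surfaces are transcendental, and our main tool is a form of the Ax–Schanuel theorem for functions in separated variables.

## 1. Introduction

Lines, circles and helices are the curves in $\mathbb R^3$ of constant curvature and torsion, or equivalently, the orbits of one-parameter groups of rigid motions. We determine all surfaces on which two of these curves pass through every point, and we find out how many can pass.

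For lines and circles the answer is known. Such surfaces are algebraic by Schicho [13], and the ruled ones are planes or quadrics [11]. Skopenkov and Krasauskas [14] proved that, up to Möbius transformations, they are spheres, Darboux cyclides, sums of two circles, or products of two circles in the unit quaternions. Following work of Blum [3] and Takeuchi [15], Lubbes [9] showed that only planes and spheres contain more than six circles through a general point. In [10] he studied which cyclides are sums or products of circles and which are covered by great circles. The conjecture left open there was recently confirmed in [5].

All these results rest on algebraicity, which is lost once the curves have torsion. The Zariski closure of a helix is a circular cylinder, so no other irreducible algebraic surface contains a helix. We show that a complete classification is nevertheless possible. Its statement needs some definitions.

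A *surface* is a connected 2-dimensional real analytic submanifold of $\mathbb R^3$, and a *piece* is a nonempty connected open subset of a surface. A surface *contains a curve through $p$* if it contains an arc of this curve around $p$. We identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$, with coordinates $(w,z)$, and call the $z$-direction *vertical*. *Motions* preserve orientation.

A *helix* of *radius* $r>0$ and *pitch* $h\neq0$ is the image of $\{(re^{iu},hu)\mid u\in\mathbb R\}$ under a motion. Thus the helices with vertical axis, or *vertical helices*, are the curves
$$w=c+v\,e^{iz/h}\qquad (c,v\in\mathbb C,\ v\neq0).$$
A *generalized helix* is a helix, a circle or a line. A surface is *$\lambda$-helical* if $\lambda$ is the supremum of the numbers $n$ such that some piece contains $n$ distinct helices through each point. A *helicoid* is the image under a motion of $\{\operatorname{Im}(we^{-iz/p})=0\}$ with $p\neq 0$.

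We regard $\mathbb P^3$ as the space of real lines through the origin of $\mathbb C^2$. For $h\ne0$ the *kinematic map* is
$$\kappa_h\colon\mathbb R^3\to\mathbb P^3,\qquad (w,z)\mapsto[\zeta:w\zeta],\qquad\text{where }\zeta=e^{-iz/(2h)}.$$

We consider five classes of surfaces, each up to motions. Parametrizations are restricted to open sets on which they are embeddings.

- A *celestial* surface carries two transversal foliations by circles or lines.
- A *translational* surface is parametrized by $A(s)+B(t)$, where $A$ and $B$ are generalized helices.
- A *helicoidal* surface is swept out by a generalized helix under a one-parameter group of screw motions, rotations or translations.
- A *bilinear* surface is parametrized by
$$w=\alpha_0+\alpha_1\chi(s)+\alpha_2e^{it}+\alpha_3\chi(s)e^{it},\qquad z=\beta_0+\beta_1s+\beta_2t+\beta_3st,\tag{1}$$
where $\alpha_j\in\mathbb C$, $\beta_j\in\mathbb R$, and either $\chi(s)=e^{is}$ or $\chi(s)=s$.
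- A *kinematic quadric* is a surface in $\kappa_h^{-1}(Q)$, where $Q\subset\mathbb P^3$ is a smooth doubly ruled quadric.

Finally, for $r,r'>0$ we put
$$\Sigma(r,h,r',h'):=\{(re^{is}+r'e^{it},\ hs+h't)\mid s,t\in\mathbb R\}.$$
If $hh'\neq0$, this is the pointwise sum of two helices with parallel axes.

**Theorem 1.** *Let $Z\subset\mathbb R^3$ be a surface.*

**(a)** *Some piece of $Z$ contains two generalized helices through each point if and only if some piece of $Z$ is celestial, translational, helicoidal, bilinear or a kinematic quadric.*

**(b)** *The surface $Z$ is $\lambda$-helical with $\lambda\geq3$ if and only if, up to a motion, some piece of $Z$ is an open part of a surface in Table 1. The value of $\lambda$ is then as listed.*

**Table 1.** The surfaces with at least three helices through a general point. Here $hh'\ne0$.

| surface | condition | $\lambda$ |
|---|---|---|
| circular cylinder | | $\infty$ |
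| helicoid | | $\infty$ |
| $\Sigma(r,h,r',h')$ | $h'=-h$ and $r\neq r'$ | $4$ |
| $\Sigma(r,h,r',h')$ | $h'\neq-h$ and $(r,h)\neq(r',h')$ | $3$ |

We do not assume that the curves depend continuously on the point. The celestial surfaces are listed in Theorem C in §7, so Theorem 1(a) is a full classification.

**Remark 1.** Several of the constructions are classical. The map $\kappa_h$ is the kinematic map of Blaschke [2] and Grünwald [6]. If $(w,z)$ is read as a line element of the plane, then the vertical helices of pitch $h$ become Kasner's turbines [7], and quadrics in that setting were studied in [8]. It is also classical that a sum of two helices with parallel axes admits a screw symmetry (see [4]). The content of Theorem 1 is that both lists are complete. We know of no earlier classification, even when one of the two curves is a line or a circle and the other is a helix. ◁

Example 4 gives a bilinear surface and a kinematic quadric that are neither translational nor helicoidal.

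The first of the following corollaries extends the bound of six circles to all curves of constant curvature and torsion. A *Blum cyclide* is a Darboux cyclide with exactly six circles through a general point.

**Corollary 1.** *A surface with six generalized helices through each point lies in a plane, a sphere, a circular cylinder, a helicoid or a Blum cyclide. If there are seven, then the Blum cyclide does not occur.*

**Corollary 2.** *If a surface contains a helix and a line through each point, then some piece is bilinear with $\chi(s)=s$.*

**Corollary 3.** *If a surface contains a helix and a circle through each point, then some piece is translational, helicoidal, or bilinear with $\chi(s)=e^{is}$ and $\beta_1=\beta_3=0$.*

### Overview

In §2 we pass from curves through points to foliations, and we describe the kinematic map. In §3 we apply Ax's theorem to the angle functions of the two foliations. It turns out that some integer combination of these angles has the form $f(s)+g(t)$. The case where each angle has this form is solved in §4, and the remaining case in §5. In §6 we compare three foliations on one surface. The theorem and its corollaries are proved in §7.

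## 2. Foliations and the kinematic map

By a *foliation* we mean an analytic foliation whose leaves are all arcs of helices, all arcs of circles, or all segments of lines. We replace surfaces by smaller pieces whenever convenient.

**Lemma 2.** *If $Z$ contains $n$ distinct generalized helices through each point, then some piece of $Z$ carries $n$ pairwise transversal foliations. If the kind (helix, circle or line) of each of the $n$ curves is prescribed, then the foliations can be chosen of these kinds.*

*Proof.* The pointed helices, pointed circles and pointed lines form three analytic manifolds. A pointed curve has its germ in $Z$ if and only if all Taylor coefficients of a local equation of $Z$ along the curve vanish. These coefficients extend holomorphically to a common complex neighborhood, so locally finitely many of them suffice.

Hence the $n$-tuples of distinct curves of the required kinds in $Z$ through a common point form a locally analytic set. This set is a countable union of connected analytic manifolds, and it projects onto $Z$. By Sard's theorem, the projection is a submersion at some point of one of these manifolds. On some piece we thus obtain distinct curves $C_1(p),\dots,C_n(p)$ through $p$ that depend analytically on $p$.

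Fix $j$. In suitable local coordinates $(\xi,\eta)$ on $Z$, the curve $C_j(p)$ is a graph $\eta=g(\xi,p_1,p_2)$ with $g(p_1,p_1,p_2)=p_2$. Put $g_k:=\partial g/\partial p_k$. We may assume that $g_2\neq0$.

If $g_1/g_2$ does not depend on $\xi$, then $C_j(p)$ is constant along the integral curves of $\partial_{p_1}-(g_1/g_2)\partial_{p_2}$. So $C_j(p)$ is the leaf through $p$ of a foliation. The foliations that arise in this way for different $j$ are distinct, and thus pairwise transversal on a smaller piece.

Otherwise, $(\xi,p)\mapsto(\xi,g,\partial_\xi g)$ is a local diffeomorphism on a dense open set. So every piece has a point at which the curves $C_j(p)$ realize an open set of tangent directions. Each of these curves extends to a foliation by varying $p_2$. We can therefore choose the remaining foliations one after the other, each transversal to the previous ones. ∎

**Lemma 3.** *Let $h\neq0$, and let $\ell\subset\mathbb P^3$ be the line $\{[\zeta:\omega]\mid\zeta=0\}$.*

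**(a)** *The map $\kappa_h$ is a local diffeomorphism onto $\mathbb P^3\setminus\ell$. The lines that are disjoint from $\ell$ correspond to the vertical helices of pitch $h$ and the vertical lines. The lines that meet $\ell$ in one point correspond to the horizontal lines.*

**(b)** *Suppose that $Z$ carries $n\geq 2$ pairwise transversal foliations by such curves, and that one of them consists of helices. Then $Z$ lies in a helicoid, or $n=2$ and $Z$ is a kinematic quadric.*

**(c)** *A helicoid contains infinitely many helices through each point.*

*Proof.* (a) Local inverses are given by $w=\omega/\zeta$ and $e^{iz/h}=\bar\zeta/\zeta$. A line that is disjoint from $\ell$ is the graph of a real linear map $\omega=c\zeta+v\bar\zeta$, and its preimage is $w=c+ve^{iz/h}$. On a line that meets $\ell$ in one point, $\bar\zeta/\zeta$ is constant and $w$ runs through a line.

(b) A surface in $\mathbb P^3$ with two transversal rulings lies in a plane or in a smooth doubly ruled quadric. With three rulings it lies in a plane. The preimage of a plane has an equation $\operatorname{Re}((\alpha w+\beta)e^{-iz/(2h)})=0$. This is a helicoid if $\alpha\neq0$. If $\alpha=0$, it consists of horizontal planes, which contain no helices.

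(c) Up to a motion, every helicoid is the preimage of a plane that does not contain $\ell$. All but at most two of the lines through a point of this plane outside $\ell$ correspond to helices. ∎

Under the double cover $S^3\to\mathbb P^3$, the doubly ruled quadrics lift to the Darboux cyclides with two great circles through each point that appear in [10, Corollary 3]. So the kinematic quadrics are models of these cyclides in which the great circles have become generalized helices.

**Example 4.** The surface $(e^{is}+e^{it},\,st)$ is bilinear. In each of its two foliations, both the axis and the pitch vary.

The quadric $\operatorname{Im}(\omega^2-\zeta^2)=0$ with $h=1$ gives the kinematic quadric $z=\arg(w^2-1)$. It contains the helices
$$w=\cosh s+e^{iz}\sinh s\qquad\text{and}\qquad w=i\sinh t+ie^{iz}\cosh t,$$
where $\arg$ is taken modulo $\pi$. These helices project to two orthogonal pencils of circles. ◁

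We call a surface *special* if it lies in a circular cylinder or a helicoid. By analyticity, a surface is special as soon as one of its pieces is. Special surfaces are locally helicoidal, and also bilinear with $\chi(s)=s$.

**Definition 5.** A *net* is an analytic parametrization $P(s,t)$ of a piece whose parameter curves form two foliations, such that $t\mapsto P(s,t)$ lies on a helix $H_s$. The generalized helix that contains $s\mapsto P(s,t)$ is denoted by $H'_t$. We distinguish the following *types*, up to motions and separate reparametrizations of $s$ and $t$.

- **(T)** $P(s,t)=A(s)+B(t)$.
- **(S)** One foliation consists of orbits of a one-parameter group $\Gamma$ of motions. The other is $\Gamma$-invariant, and the axes of its leaves are not all parallel.
- **(B)** $P$ is of the form (1).
- **(K)** All $H_s$ and $H'_t$ are vertical helices of one and the same pitch.
- **(M)** There is a pencil of planes such that $H'_t$ is the mirror image of $H_s$ in the plane of the pencil through $P(s,t)$. Both foliations are invariant under the group $\Gamma$ of products of two reflections in planes of the pencil. This group consists of the rotations about a line or the translations along a line. ◁

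## 3. Functions in separated variables

We work in the field of germs at the origin of meromorphic functions in $(s,t)$. Let $\mathcal R$ be the subring generated by the germs that depend only on $s$ and the germs that depend only on $t$. Let $\mathcal L$ be its field of fractions. We say that a holomorphic germ $f$ *splits* if $f=f_1(s)+f_2(t)$, or equivalently, if $\partial_s\partial_tf=0$. In this case $f$ and $e^{f}$ belong to $\mathcal R$.

Real analytic functions are regarded as holomorphic germs, and $\bar f$ denotes the germ that is conjugate to $f$ at real points. Any point of the parameter domain may serve as the origin. Whether a function splits does not depend on this choice.

**Theorem A** (Ax [1, Theorem 3]). *If holomorphic functions $g_1,\dots,g_n$ on a polydisc are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(g_1,\dots,g_n,e^{g_1},\dots,e^{g_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.*

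We need a version over $\mathcal L$. Its proof passes to many independent copies of the variables, a device that is familiar from model theory.

**Lemma 6.** *Let $f_1,\dots,f_n$ be holomorphic germs. If $\mathcal L(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree less than $n$ over $\mathcal L$, then a nontrivial integer combination of $f_1,\dots,f_n$ splits.*

*Proof.* The hypothesis is witnessed by finitely many polynomial relations. So it remains true if $\mathcal L$ is replaced by a subfield $\mathbb C(a_1(s),\dots,a_m(s),b_1(t),\dots,b_m(t))$.

Take $N>2m$ and independent variables $s_1,\dots,s_N,t_1,\dots,t_N$. The $nN^2$ functions $f_k(s_\mu,t_\nu)$ and their exponentials generate a field whose transcendence degree over $\mathbb C$ is at most
$$2mN+(n-1)N^2<nN^2.$$
By Theorem A, some nontrivial integer combination $\sum n_{k\mu\nu}f_k(s_\mu,t_\nu)$ is constant. Choose a pair $(\mu,\nu)$ that occurs with a nonzero coefficient, and apply $\partial_{s_\mu}\partial_{t_\nu}$. This removes the terms of all other pairs, and shows that $\sum_kn_{k\mu\nu}f_k$ splits. ∎

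**Theorem B** (Rosenlicht [12]). *If $X$ and $Y$ are irreducible complex varieties, then every nowhere vanishing regular function on $X\times Y$ is the product of a function on $X$ and a function on $Y$.*

**Lemma 7.** *Let $f$ be a holomorphic germ. If $e^f\in\mathcal L$ and $e^f+e^{-f}\in\mathcal R$, then $f$ splits.*

*Proof.* The functions of $s$ and the functions of $t$ are linearly disjoint over $\mathbb C$. Choose finitely generated algebras $R_1$ of functions of $s$ and $R_2$ of functions of $t$ such that $R_1\otimes R_2$ contains $e^f+e^{-f}$ and its fraction field contains $e^f$. After localizing, $R_1$ and $R_2$ are coordinate rings of smooth irreducible varieties, so $R_1\otimes R_2$ is integrally closed.

The functions $e^{\pm f}$ are the roots of $X^2-(e^f+e^{-f})X+1$, and thus belong to $R_1\otimes R_2$. By Theorem B we have $e^f=u_1(s)u_2(t)$, so $f$ splits. ∎

Now let $P$ be a net, and let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the scalar product. Since $P(s,t)$ lies on the helix $H_s$, we can write
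$$P=c+\theta\,a+x\,v+x^{-1}\bar v,\qquad x=e^{i\theta},\qquad\langle v,v\rangle=\langle v,a\rangle=0.\tag{2}$$
Here $c,a\in\mathbb R^3$ and $v\in\mathbb C^3$ are analytic functions of $s$ with $a\neq0$ and $v\neq0$. The *angle* $\theta(s,t)$ is real analytic with $\partial_t\theta\ne0$. By adjusting $c$, $a$ and $v$, we may change the sign of $\theta$ or add a function of $s$ to it. Conversely,
$$\theta=\frac{\langle P-c,a\rangle}{\langle a,a\rangle},\qquad x=\frac{\langle P-c,\bar v\rangle}{\langle v,\bar v\rangle},\qquad x^{-1}=\frac{\langle P-c,v\rangle}{\langle v,\bar v\rangle}.\tag{3}$$
Thus $\mathcal L(P)=\mathcal L(\theta,x)$.

If the $H'_t$ are helices or circles, then there is an analogous expression with functions $c',a',v'$ of $t$ and an angle $\theta'$, where $x'=e^{i\theta'}$. For circles $a'=0$, and only the last two formulas in (3) apply. Primes always refer to the second foliation, and derivatives are denoted by dots.

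We call the net *split* if $\theta$ splits.

**Proposition 8.** *Let $P$ be a net on a non-special surface, and suppose that $P$ is not split. Then the $H'_t$ are helices, $\mathcal L(P)$ has transcendence degree one over $\mathcal L$, and $m\theta+n\theta'$ splits for some nonzero integers $m$ and $n$.*

*Proof.* By Lemma 6 applied to $i\theta$, the field $\mathcal L(P)$ is not algebraic over $\mathcal L$. Let $Y_s$ be the circular cylinder that contains $H_s$. It is defined by an absolutely irreducible quadratic polynomial with coefficients in $\mathcal L$, and this polynomial vanishes at $P$.

Suppose that the $H'_t$ are circles or lines. They define an absolutely irreducible curve over $\mathcal L$, of which $P$ is a generic point. Hence $H'_t\subset Y_s$ for general $(s,t)$. Fixing $s$, we see that the surface is special, a contradiction.

So the $H'_t$ are helices, and they lie on cylinders $Y'_t$. If the transcendence degree were two, then $P$ would be a generic point of both cylinders. Then $Y_s=Y'_t$ for general $(s,t)$, and the surface would again be special.

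Thus $\mathcal L(P)=\mathcal L(\theta,\theta',x,x')$ has transcendence degree one. By Lemma 6, some nontrivial integer combination $m\theta+n\theta'$ splits. If $\theta$ or $\theta'$ split, then $P\in\mathcal L^3$. Hence $mn\neq0$. ∎

## 4. Split nets

For a split net we may assume that $\theta=t$, so that
$$P=c(s)+t\,a(s)+e^{it}v(s)+e^{-it}\bar v(s).\tag{4}$$
The vectors $v(s)$ lie on the cone $\langle v,v\rangle=0$ over a smooth conic. So either their direction is constant, which means that the axes of the $H_s$ are parallel, or they span $\mathbb C^3$.

**Proposition 9.** *If $P$ is split and the $H'_t$ are helices or circles, then $P$ is of type (T), (S), or (B) with $\chi(s)=e^{is}$.*

*Proof.* By (4) we have $P\in\mathcal R^3$, so $x'$ and $1/x'$ belong to $\mathcal R$ by (3). By Lemma 7 the angle $\theta'$ splits, and we may assume that $\theta'=s$.

Put $e_0(u):=1$, $e_1(u):=u$ and $e_\pm(u):=e^{\pm iu}$. In each variable separately, $P$ is a linear combination of these four functions. Hence
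$$P=\sum_{j,k\in\{0,1,+,-\}}p_{jk}\,e_j(s)\,e_k(t)$$
with constant vectors $p_{jk}\in\mathbb C^3$. The functions $c,a,v,\bar v$ are the sums $\sum_jp_{jk}e_j(s)$ for $k=0,1,+,-$. The functions $c',a',v',\bar v'$ are the sums $\sum_kp_{jk}e_k(t)$ for $j=0,1,+,-$.

The next two claims do not use that $a\neq0$, so they also hold with the two foliations interchanged.

**Claim 1.** *If the direction of $v'$ varies, then $a$ is constant.*

The functions $t$ and $e^{it}$ are algebraically independent. The coefficients of $t^2$ and $t$ in $\langle v',v'\rangle=0$ show that $p_{+1}$ is orthogonal to every $v'(t)$. These vectors span $\mathbb C^3$, so $p_{+1}=0$, and by conjugation $p_{-1}=0$. The coefficient of $t$ in $\langle v',a'\rangle=0$ is now $\langle v',p_{11}\rangle$, so $p_{11}=0$. Therefore $a=p_{01}$.

**Claim 2.** *If the direction of $v'$ varies and that of $v$ is constant, then $P$ is of type (S).*

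We may assume that $v$ is a multiple of $\nu:=(1,-i,0)$. Then $p_{j+}\in\mathbb C\nu$ and $p_{j-}\in\mathbb C\bar\nu$ for all $j$. The vector $a$ is vertical, and it is constant by Claim 1. We have
$$v'=p_{+0}+e^{it}p_{++}+e^{-it}p_{+-},\qquad a'=p_{10}+e^{it}p_{1+}+e^{-it}p_{1-}.$$
Since the $v'(t)$ span $\mathbb C^3$, both $p_{++}$ and $p_{+-}$ are nonzero. The coefficients of $e^{\pm it}$ in $\langle v',v'\rangle=0$ show that $p_{+0}$ is orthogonal to $\nu$ and $\bar\nu$, hence vertical. The coefficient of $e^{it}$ in $\langle v',a'\rangle=0$ then gives $\langle p_{++},p_{10}\rangle=0$. Since $p_{10}$ is real, it is vertical as well.

So $c(s)-p_{00}$ is vertical. By (4) we get $P(s,t)=g_tP(s,0)$, where $g_t$ is the rotation by $t$ about the vertical line through $p_{00}$, followed by the translation by $ta$. This proves Claim 2.

If the direction of $v'$ varies, then $a$ is a nonzero constant, so the direction of $v$ is constant. Thus at most one of the two directions varies, and if one does, then $P$ is of type (S).

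Suppose that both directions are constant. Let $\ell_1,\ell_+,\ell_-\subset\mathbb C^3$ be the complex lines spanned by the axis direction of the $H_s$, by $v$ and by $\bar v$. Define $\ell'_1,\ell'_+,\ell'_-$ analogously. Then $p_{jk}\in\ell_k$ for $k\neq0$, and $p_{jk}\in\ell'_j$ for $j\neq0$.

If the axes of $H_s$ and $H'_t$ are not parallel, then these six lines are distinct. So $p_{jk}=0$ whenever $j\neq0$ and $k\neq0$, and $P$ is of type (T).

If the axes are parallel, we make them vertical. We choose the signs of $s$ and $t$ such that $\ell_+=\ell'_+=\mathbb C\nu$. Among the $p_{jk}$ with $j\ne0$ and $k\neq0$, only $p_{11}$, $p_{++}$ and $p_{--}$ can then be nonzero. This is the form (1) with $\chi(s)=e^{is}$. ∎

**Proposition 10.** *If $P$ is a split net on a non-special surface and the $H'_t$ are lines, then some piece is bilinear with $\chi(s)=s$.*

*Proof.* If the lines are parallel, then the surface is the sum of a helix and a line, which has the required form. Suppose that they are not parallel. For fixed $s$, put
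$$M_s(t):=\partial_sP=\dot c+t\,\dot a+e^{it}\dot v+e^{-it}\dot{\bar v}.$$
This vector has the direction of $H'_t$. Its coordinates lie in the unique factorization domain $\mathbb C[t,e^{it},e^{-it}]$, and they are not constant multiples of a single function.

First suppose that $\dot a$ and $\langle\dot c,a\rangle$ vanish identically. After a motion, the $H_s$ are vertical of constant pitch $h$ and the $H'_t$ are horizontal. By Lemma 3, the map $\kappa_h$ sends the two foliations to the two rulings of a smooth quadric. The lines of the second ruling meet $\ell$, so $\ell$ belongs to the first ruling.

The ruling through $\ell$ and the graphs of two linear maps $\Lambda_0$ and $\Lambda_1$ consists of $\ell$ and the graphs of $(1-s)\Lambda_0+s\Lambda_1$. So the helices are of the form $w=\alpha_0+\alpha_1s+(\alpha_2+\alpha_3s)e^{iz/h}$, as required.

In the remaining case we may assume that $\dot a$ vanishes nowhere, or that $a$ is constant and $\langle\dot c,a\rangle$ vanishes nowhere. We claim that the coordinates of $M_s$ are coprime.

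If $a$ is constant, this holds because $\langle M_s,a\rangle=\langle\dot c,a\rangle$ is a unit. If $\dot a\neq0$, then some coordinate has degree one in $t$ with a constant leading coefficient, and thus is irreducible. If it divided the other coordinates, then a comparison of the coefficients of $t$ would show that the quotients are constants. This was excluded, so the claim follows.

The vectors $M_s$ and $M_0$ are proportional and each has coprime coordinates. So they differ by a unit, which is a constant multiple of some $e^{int}$. This unit is real for real $t$, so $n=0$. Hence $P=P(0,t)+\sigma(s)M_0(t)$ for some function $\sigma$, which we take as the new parameter $s$.

Now $c$, $a$ and $v$ are affine functions of $s$. The $v(s)$ do not span $\mathbb C^3$, so the axes are parallel. After making them vertical, (4) has the form (1) with $\chi(s)=s$. ∎

## 5. Non-split nets

In this section $P$ is a non-split net on a non-special surface, and $m,n$ are as in Proposition 8. Thus
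$$m\theta+n\theta'\in\mathcal L\qquad\text{and}\qquad x^mx'^{\,n}\in\mathcal L.\tag{5}$$

**Proposition 11.** *If $a(s)$ and $a'(t)$ are not always parallel, then $P$ is of type (M) on some piece.*

*Proof.* We may assume that $a(s)$ and $a'(t)$ are nowhere parallel.

**Claim 1.** *The angles can be chosen such that $\theta=\theta'$.*

Suppose that one of $x$ and $x'$ is algebraic over $\mathcal L$. Then both are, by (5). By (2) the vector $\theta a-\theta'a'$ is algebraic, and hence so are $\theta$ and $P$. This contradicts Proposition 8. So $x$ and $x'$ are transcendental over $\mathcal L$.

The vector $N:=m\,a/\langle a,a\rangle+n\,a'/\langle a',a'\rangle$ is nonzero. By (3) and (5) we have $\langle N,P\rangle\in\mathcal L$, and thus
$$\langle N,a\rangle\,\theta+\langle N,v\rangle\,x+\langle N,\bar v\rangle\,x^{-1}\in\mathcal L.$$
Since $a,v,\bar v$ is a basis and $x$ is transcendental, we have $\langle N,a\rangle\neq0$. Therefore
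$$\theta=\theta_0+\theta_1x+\theta_2x^{-1}\qquad\text{with }\theta_0,\theta_1,\theta_2\in\mathcal L.\tag{6}$$
By (2) and (3), both $x'$ and $1/x'$ lie in $\mathcal L+\mathcal Lx+\mathcal Lx^{-1}$. The units of $\mathcal L[x,x^{-1}]$ are the monomials, so $x'\in\mathcal Lx^{\pm1}$. After changing the signs of $\theta'$ and $n$ if necessary, we have $x'/x\in\mathcal L$.

Now (5) gives $x^{m+n}\in\mathcal L$, so $m=-n$ and $\theta-\theta'$ splits. Claim 1 follows by adding a function of $s$ to $\theta$ and a function of $t$ to $\theta'$. A relation of the form (6) remains valid.

**Claim 2.** *For all $(s,t)$ there is a reflection $\rho(s,t)$ in a plane that sends the point $c$ to $c'$ and the vectors $a,v$ to $a',v'$.*

Put $e:=a-a'$. We subtract the two expressions (2) for $P$, substitute (6), and compare the coefficients of $1$ and $x$. This gives
$$c'=c+\theta_0e\qquad\text{and}\qquad v'=v+\theta_1e.$$
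We have $\theta_1\neq0$ because the axes are not parallel. So $\langle v',v'\rangle=0$ implies $\theta_1=-2\langle v,e\rangle/\langle e,e\rangle$. Thus $v'=\rho_0v$, where $\rho_0$ is the linear reflection in $e^\perp$.

It follows that $a'$ is parallel to $\rho_0a$. Both vectors lie in $a+\mathbb Re$, and $a,e$ are linearly independent, so $a'=\rho_0a$. Finally $c'-c\in\mathbb Re$, so some reflection with linear part $\rho_0$ sends $c$ to $c'$. This proves Claim 2.

The reflection $\rho(s,t)$ sends $H_s$ to $H'_t$, and it fixes $P(s,t)$ because $\theta=\theta'$. The motion
$$g_s:=\rho(s,t)\circ\rho(0,t)$$
sends the affine frame $(c,a,v,\bar v)(0)$ to $(c,a,v,\bar v)(s)$, so it does not depend on $t$.

For small $s\neq0$ we have $g_sH_0=H_s\neq H_0$. So $g_s$ is a nontrivial rotation or translation. The mirrors of any two reflections with product $g_s$ belong to one pencil, which is determined by $g_s$. This pencil contains the mirror of $\rho(0,t)$ for every $t$. These mirrors vary, because $H'_t$ varies, so the pencil does not depend on $s$.

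Since $H_s=g_sH_0$ and $H'_t=\rho(0,t)\rho(0,0)H'_0$, the net is of type (M). ∎

**Proposition 12.** *If $a(s)$ and $a'(t)$ are always parallel, then $P$ is of type (K) or (M) on some piece.*

*Proof.* After a motion all axes are vertical. For a suitable choice of the angles,
$$w=c+rx=c'+r'x',\qquad z=\gamma+h\theta=\gamma'+h'\theta'.\tag{7}$$
In this proof $c\in\mathbb C$, $r>0$, $\gamma\in\mathbb R$ and $h\neq0$ are functions of $s$, and $c',r',\gamma',h'$ are functions of $t$.

Put $\Delta:=c'-c$. If $\Delta$ vanishes identically, then $c$ and $r$ are constant and the surface is special. So we may assume that $\Delta=de^{i\delta}$ with $d>0$ and $\delta$ real. From $rx-r'x'=\Delta$ and its conjugate we obtain
$$\begin{aligned}r\bar\Delta\,x^2-(r^2-r'^2+\Delta\bar\Delta)\,x+r\Delta&=0,\\ r'\bar\Delta\,x'^2+(r'^2-r^2+\Delta\bar\Delta)\,x'+r'\Delta&=0.\end{aligned}\tag{8}$$
So $x$ is algebraic over $\mathcal L$, and therefore $\theta$ is not.

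Both $m\theta+n\theta'$ and $h\theta-h'\theta'=\gamma'-\gamma$ lie in $\mathcal L$. Since $\theta\notin\mathcal L$, it follows that $nh(s)+mh'(t)=0$. Hence $h$ and $h'$ are constant. If $h=h'$, then $P$ is of type (K). From now on we assume that $h\neq h'$.

**Claim 1.** *We have $x\notin\mathcal L$.*

Otherwise $x/x'\in\mathcal L$. We also have
$$\frac{x}{x'}+\frac{x'}{x}=\frac{r^2+r'^2-\Delta\bar\Delta}{rr'}\in\mathcal R.$$
So $\theta-\theta'$ splits by Lemma 7. Since $h\theta-h'\theta'$ splits as well, $\theta$ splits. This contradiction proves Claim 1.

**Claim 2.** *We have $\gamma'-\gamma=h\theta-h'\theta'=(h-h')\delta+\mathrm{const}$.*

By Claim 1, the field $\mathcal L(x)=\mathcal L(x')$ is a quadratic extension of $\mathcal L$. By (8), its nontrivial automorphism sends $x$ to $e^{2i\delta}/x$ and $x'$ to $e^{2i\delta}/x'$.

Let $\partial$ be $\partial_s$ or $\partial_t$. A derivation extends uniquely to an algebraic extension, so the automorphism commutes with $\partial$. It therefore sends $\partial\theta=\partial x/(ix)$ to $2\partial\delta-\partial\theta$, and $\partial\theta'$ to $2\partial\delta-\partial\theta'$. It fixes $h\,\partial\theta-h'\partial\theta'\in\mathcal L$. Hence $h\,\partial\theta-h'\partial\theta'=(h-h')\,\partial\delta$, which proves Claim 2.

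**Claim 3.** *The curves $c(s)$ and $c'(t)$ are nonconstant and lie on a common line or circle.*

If $c$ is constant, then $\delta$ depends only on $t$, so $\gamma$ is constant by Claim 2. Then $z=h\arg(w-c)+\mathrm{const}$, and the surface lies in a helicoid. The same argument applies to $c'$.

By Claim 2 the function $\delta$ splits. So the cross-ratio
$$\frac{\Delta(s,t)\,\Delta(s_1,t_1)}{\Delta(s,t_1)\,\Delta(s_1,t)}$$
of the points $c(s),c(s_1),c'(t),c'(t_1)$ is always real. This proves Claim 3.

After a motion and a reparametrization of a smaller piece, we have either
$$(c,c')=(s,t)\qquad\text{or}\qquad(c,c')=(Re^{is},Re^{it})\ \text{ with }R>0.$$
Then $d=D(t-s)$, where $D(\tau)=|\tau|$ or $D(\tau)=2R|\sin(\tau/2)|$, respectively. Up to a constant, $\delta$ equals $0$ or $(s+t)/2$, respectively.

Put $\psi:=\theta-\delta$ and $\psi':=\theta'-\delta$, so that $re^{i\psi}-r'e^{i\psi'}=d$. The two roots $x$ and $e^{2i\delta}/x$ of the first equation in (8) are distinct, so we may assume that $\sin\psi\neq0$. The law of sines gives
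$$r:r':d=\sin\psi':\sin\psi:\sin(\psi'-\psi).\tag{9}$$
By Claim 2 there is a function $u(s,t)$ such that $\psi'=hu$ and $\psi=h'u+\mathrm{const}$. If $u$ were constant, then $x=e^{i\psi}\Delta/d$ would be a constant multiple of $\Delta/r$, contradicting Claim 1.

So $u$ is not constant. As functions of $u$, the three sines in (9) have amplitude one and the nonzero frequencies $|h|$, $|h'|$ and $|h-h'|$.

**Claim 4.** *The ratio $r/r'$ is constant.*

Suppose not. By (9), on a smaller piece $u$ is a function of $r/r'$. So $d$ is a function of $r$ and $r'$ that is homogeneous of degree one. Since $d$ depends on both $s$ and $t$, neither $r$ nor $r'$ is constant. Euler's identity reads $(r/\dot r)\,\partial_sd+(r'/\dot r')\,\partial_td=d$, that is,
$$\frac{r'(t)}{\dot r'(t)}-\frac{r(s)}{\dot r(s)}=\frac{D(t-s)}{\dot D(t-s)}.$$
The left side splits, so $D/\dot D$ is an affine function. This excludes the circle, for which $D/\dot D=2\tan(\tau/2)$.

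For the line, the right side is $t-s$. Hence $r=\mu(s-s_0)$ and $r'=\mu'(t-s_0)$ for some constants $\mu$, $\mu'$ and $s_0$, so that $\pm d=r'/\mu'-r/\mu$. By (9), this is a linear relation between the three sines with three nonzero coefficients.

Sinusoids of different frequencies are linearly independent, so $|h|=|h'|=|h-h'|$. This is impossible for nonzero real numbers, and Claim 4 follows.

By Claim 4 and (9), we have $h'=-h$, and $r=r'$ is constant. By Claim 2, the function $\gamma$ is constant in the case of the line, and $\gamma=-hs+\mathrm{const}$ in the case of the circle. So by (7) the $H_s$ are the images of one helix under the translations along the real axis, or under the rotations about the $z$-axis. The same holds for the $H'_t$.

The vertical plane that bisects $c(s)$ and $c'(t)$ belongs to the corresponding pencil, and it contains $P(s,t)$ because $r=r'$. The reflection in this plane sends $H_s$ to the vertical helix through $P(s,t)$ with axis over $c'(t)$ and pitch $-h$. This helix is $H'_t$, so $P$ is of type (M). ∎

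## 6. Three or more helices through each point

In the next two lemmas, $Z$ is a non-special surface with three pairwise transversal foliations by helices. By Propositions 8, 9, 11 and 12, we may assume that any two of them form a net of one of the types in Definition 5, with $\chi(s)=e^{is}$ in type (B).

**Lemma 13.** *The axes of all leaves of the three foliations are parallel.*

*Proof.* Suppose first that the axes of one foliation $\mathcal F$ are not all parallel. Let $\mathcal G$ be one of the other foliations. The net formed by $\mathcal F$ and $\mathcal G$ is of type (S) or (M), and $\mathcal F$ is invariant under the group $\Gamma$ of this net. The general orbits of $\Gamma$ are helices in type (S), and circles or lines in type (M). So $\mathcal F$ and $\Gamma$ together determine $\mathcal G$.

As there are two choices for $\mathcal G$, the Lie algebra $\mathfrak g$ of the Killing fields that preserve $\mathcal F$ has dimension at least two. The stabilizer in $\mathfrak g$ of a leaf has codimension at most one. It also has dimension at most one, since a helix is tangent to only one Killing field up to scale. So $\dim\mathfrak g=2$, and $\mathfrak g$ contains the screw field of every leaf.

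However, two screw fields with non-parallel axes and their bracket have linearly independent rotational parts. This is a contradiction, so each foliation has a constant axis direction.

Now suppose that the directions of $\mathcal F$ and $\mathcal G$ differ. Their net is of type (T) or (M). In type (M) the group $\Gamma$ consists of translations, since for a group of rotations both directions would equal that of its axis.

So the leaves of $\mathcal F$ are translates $H+A(s)$ of one leaf $H$. The curve $A$ is determined by $\mathcal F$ up to a translation. If $A$ is a helix, then the type is (T), and $\mathcal G$ consists of translates of $A$. If $A$ is a line, then the type is (M), and $\Gamma$ consists of the translations along $A$.

Thus $\mathcal G$ is the only foliation whose direction differs from that of $\mathcal F$, and vice versa. The third foliation is then parallel to both $\mathcal F$ and $\mathcal G$, which is impossible. ∎

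**Lemma 14.** *After a motion, all leaves are vertical and some piece of $Z$ is an open part of $\Sigma(r,h,r',h')$, where $h\neq0$ and $h'\in\mathbb R$.*

*Proof.* By Lemma 13 we may assume that all leaves are vertical. It suffices to show that, after a horizontal translation, $Z$ is tangent to the orbits of a group
$$\Gamma_p:=\{(w,z)\mapsto(e^{i\sigma}w,\ z+p\sigma)\mid\sigma\in\mathbb R\}\qquad(p\in\mathbb R).$$
Indeed, one of the foliations is then transversal to the orbits. After a motion that commutes with $\Gamma_p$, one of its leaves is $(r'+re^{i\tau},h\tau)$, where $r'>0$ because $Z$ is not special. This leaf sweeps out $\Sigma(r,h,r',p-h)$.

Suppose that one of the three nets is of type (M). Since all leaves are vertical, its group consists of rotations about a vertical line, vertical translations, or horizontal translations. In the first case we are done, and in the second case $Z$ is special.

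In the third case, after a motion, $Z$ satisfies $\operatorname{Re}w=r\cos(z/h)$. A helix $w=c+ve^{iz/k}$ on this surface has $k=\pm h$ and $v=r$. So only two vertical helices pass through each point, a contradiction.

Type (S) is excluded by Lemma 13, and type (T) with parallel axes is a case of (B). So we may assume that each net is of type (B) or (K). If two nets are of type (K), then all leaves have the same pitch, and $Z$ is special by Lemma 3(b). So one foliation $\mathcal F$ belongs to two nets of type (B).

The form (1) with $\chi(s)=e^{is}$ is symmetric in $s$ and $t$. We can thus write the first of these two nets as
$$w=\alpha_0+\alpha_1e^{is}+v(s)e^{it},\qquad z=\beta_0+\beta_1s+h(s)\,t,$$
where $v=\alpha_2+\alpha_3e^{is}$ and $h=\beta_2+\beta_3s$, and where $s$ is constant on the leaves of $\mathcal F$.

If $\beta_3=0$ and $\alpha_1\alpha_2\alpha_3=0$, then we are done. Indeed, translate so that $\alpha_0=0$. According as $\alpha_1$, $\alpha_2$ or $\alpha_3$ vanishes, adding $\sigma$ to $t$, to $s$, or to both, acts as a group $\Gamma_p$.

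So suppose that $\beta_3\neq0$ or $\alpha_1\alpha_2\alpha_3\neq0$. We mark the data of the second net with a tilde. A leaf of $\mathcal F$ determines the three quantities
$$\alpha_0+\alpha_1e^{is},\qquad h(s),\qquad v(s)\exp\Bigl(-i\,\frac{\beta_0+\beta_1s}{h(s)}\Bigr).\tag{10}$$

If $\alpha_1\neq0$, then the first quantity shows that $\tilde s=s+\mathrm{const}$. If $\alpha_1=0$, then $\beta_3\neq0$, and the second quantity shows that $\tilde s$ is an affine function of $s$. In this case $|v|^2$ is not constant, because $Z$ is not special. Comparing the frequencies in $|v|^2=|\tilde v|^2$ gives $\tilde s=\pm s+\mathrm{const}$.

So $\tilde v$ is a linear combination of $1$ and $e^{\pm is}$, with the plus sign if $\alpha_1\neq0$. The third quantity in (10) gives $\tilde v/v=\exp(i\,l(s)/h(s))$ for some affine function $l$. The logarithmic derivative of this quotient is rational both in $e^{is}$ and in $s$, and hence is constant. Therefore $l/h=ns+\mathrm{const}$ for some $n\in\mathbb R$, and $\tilde v$ is a constant multiple of $e^{ins}v$.

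If $\beta_3\neq0$, then $n=0$ because $l$ is affine. If $\alpha_1\alpha_2\alpha_3\neq0$, then a comparison of frequencies gives $\{n,n+1\}=\{0,1\}$, so again $n=0$.

Thus $\tilde v/v$ is constant. Since $ve^{it}=\tilde ve^{i\tilde t}$, the difference $\tilde t-t$ is constant. So the two nets have the same second foliation, a contradiction. ∎

**Lemma 15.** *Let $h\neq0$ and $\Sigma:=\Sigma(r,h,r',h')$. If $(r,h)=(r',h')$, then $\Sigma$ lies in a helicoid. Otherwise no piece of $\Sigma$ is special, and the number of vertical helices through a general point of a piece is*

- *two, if $h'=0$, or if $h'=-h$ and $r=r'$;*
- *three, if $h'\notin\{0,-h\}$;*
- *four, if $h'=-h$ and $r\neq r'$.*

*Proof.* The set $\Sigma$ is the orbit of the helix $(r'+re^{i\tau},h\tau)$ under $\Gamma_p$, where $p:=h+h'$. The functions $q:=|w|^2$ and $f:=z-p\arg w$ are invariant under $\Gamma_p$. So $f$ is a function of $q$ near a general point of $\Sigma$.

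Consider a vertical helix on $\Sigma$ with radius $r_1$ and pitch $h_1$, whose axis has distance $r_2>0$ from the $z$-axis. Along it we have $w=e^{i\sigma}(r_2+r_1e^{i\tau})$ with constant $\sigma$, and $z=h_1\tau+\mathrm{const}$. Hence
$$q=r_1^2+r_2^2+2r_1r_2\cos\tau,\qquad\frac{df}{d\tau}=\frac{(2h_1-p)\,q-p\,(r_1^2-r_2^2)}{2q},$$
and therefore
$$\Bigl(\frac{df}{dq}\Bigr)^2=\frac{\bigl((2h_1-p)\,q-p\,(r_1^2-r_2^2)\bigr)^2}{4q^2\,\bigl((r_1+r_2)^2-q\bigr)\bigl(q-(r_1-r_2)^2\bigr)}.\tag{11}$$

This applies in particular to $(r_1,r_2,h_1)=(r,r',h)$. So $f$ is constant if and only if $(r,h)=(r',h')$, and in that case $\Sigma$ lies in a helicoid.

Suppose from now on that $(r,h)\neq(r',h')$. A circular cylinder that is tangent to the orbits of $\Gamma_p$ has constant $q$. A helicoid admits only one Killing field up to scale, so if it is tangent to these orbits, then it has constant $f$. Hence no piece of $\Sigma$ is special.

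The right side of (11) is a nonzero rational function of $q$ that does not depend on the helix. Its zeros and poles of odd order in $\mathbb C$ are exactly the points $(r_1\pm r_2)^2$. So $\{r_1,r_2\}=\{r,r'\}$, and then
$$\bigl(2h_1-p,\ p(r_1^2-r_2^2)\bigr)=\pm\bigl(2h-p,\ p(r^2-r'^2)\bigr).$$
If $p\neq0$ or $r=r'$, then $(r_1,r_2,h_1)$ equals $(r,r',h)$ or $(r',r,h')$. If $p=0$ and $r\neq r'$, then it equals $(r,r',\pm h)$ or $(r',r,\pm h)$.

For each triple, at most one helix passes through a general point. Indeed, $q$ determines $\cos\tau$, the sign of $df/dq$ determines that of $\sin\tau$, and then $w$ determines $e^{i\sigma}$. The only other vertical helices are those around the $z$-axis. They lie in level curves of $q$, so they are orbits of $\Gamma_p$, and they exist only if $p\neq0$. This gives the stated numbers as upper bounds.

The curves on which $s$, $t$ or $s-t$ is constant have pitch $h'$, $h$ and $p$, respectively. This realizes the numbers two and three. If $h'=-h$, then $\Sigma$ is the surface of revolution
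$$|w|^2=r^2+r'^2+2rr'\cos(z/h).\tag{12}$$
It contains all rotations about the $z$-axis of the helices $w=r'+re^{\pm iz/h}$ and $w=r+r'e^{\pm iz/h}$. For $r\neq r'$ this realizes the number four. ∎

## 7. Combining the results

The following theorem collects [13, Theorem 1], [14, Main Theorem 1.1] and the results of [9] in the form of [10, Theorems A and B]. See [5] for a refinement.

**Theorem C.** *A celestial surface lies in an irreducible algebraic surface $X$. Up to Möbius transformations, $X$ is a sphere, a Darboux cyclide, or the Zariski closure of either a sum of two circles or the stereographic projection of a product of two circles in the unit quaternions. If $X$ contains at least six circles or lines through a general point, then it is a plane, a sphere or a Blum cyclide.*

*Proof of Theorem 1.* (a) Suppose that some piece contains two generalized helices through each point. By Lemma 2, a smaller piece carries two transversal foliations. If neither consists of helices, then this piece is celestial. If $Z$ is special, then it is locally helicoidal.

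Otherwise we have a net on a non-special surface. If the net is split, then some piece is translational, helicoidal or bilinear by Propositions 9 and 10. If it is not split, then it is of type (M) or (K) by Propositions 11 and 12. Type (M) is helicoidal, and type (K) is a kinematic quadric by Lemma 3(b).

Conversely, celestial surfaces have two foliations by definition. The parameter curves of translational, helicoidal and bilinear surfaces are generalized helices. On a kinematic quadric, the two rulings give two generalized helices through each point by Lemma 3(a).

(b) A circular cylinder contains infinitely many helices through each point, and so does a helicoid by Lemma 3(c). Assume now that $Z$ is not special.

Suppose that some piece contains $n\geq3$ helices through each point. By Lemma 2, a smaller piece carries $n$ pairwise transversal foliations by helices. Lemma 13 applies to any three of them, so all axes are parallel. By Lemmas 14 and 15, we have $n\leq4$, and some piece is an open part of a surface in one of the last two rows of Table 1. Moreover, if $n=4$, then this piece satisfies (12) with $r\neq r'$. By analyticity all of $Z$ then satisfies (12), so $Z$ contains four helices through a general point.

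Conversely, by Lemma 15 the surfaces in the last two rows have at least the listed number of helices through a general point. It remains to see that a piece of a surface in the last row cannot carry four foliations by helices. Any foliation by helices other than the three vertical ones is transversal to them on a smaller piece. It is then vertical by Lemma 13, which contradicts Lemma 15. ∎

*Proof of Corollary 1.* Suppose that the surface is not special. By Lemma 2, some piece carries six pairwise transversal foliations. By Theorem 1(b), at most four of them consist of helices, so this piece is celestial.

By Theorem C the surface lies in an irreducible algebraic surface $X$. Since $X$ is not a circular cylinder, it contains no helix. So all the curves are circles or lines, and $X$ is a plane, a sphere or a Blum cyclide. A Blum cyclide has exactly six such curves through a general point. ∎

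*Proof of Corollaries 2 and 3.* Both assertions hold for special surfaces. Otherwise, Lemma 2 provides a net in which the $H'_t$ are lines or circles, respectively. This net is split by Proposition 8, so Propositions 10 and 9 apply. If the $H'_t$ in (1) are circles, then $\beta_1+\beta_3t=0$ for all $t$. ∎

**Remark 16.** The two surfaces in Example 4 are neither translational nor helicoidal.

We first check that they are not special. They do not lie in circular cylinders, because the axes of their helices vary. Along a helix on the helicoid $w/\bar w=e^{2iz/p}$, the left side is a meromorphic function of finite order in the angle. So $z$ is an affine function of the angle, and the helix is vertical. By (11), it either has the $z$-axis as its axis, or it meets the $z$-axis and has pitch $p/2$. Neither alternative fits the first foliation of either example.

In particular, the two surfaces are not celestial. If one of them were translational or helicoidal, it would therefore carry a foliation by helices that are all congruent or all coaxial. The two given foliations are not of this kind, so the surface would belong to one of the last two rows of Table 1. But on those surfaces every foliation by helices is of this kind, by Lemma 13 and the proof of Lemma 15. ◁
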